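\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\e}{\epsilon}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\WFa}{\operatorname{WF}_{\rm a}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Keldysh operators and a maximum principle]{Analytic hypoellipticity of Keldysh operators by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a differential operator with analytic coefficients and a Lagrangian radial set. Galkowski and Zworski proved that, microlocally at that set, a smooth $u$ is analytic whenever $Pu$ is analytic. In particular this applies to Keldysh operators, $x_1D_{x_1}^2+a(x)D_{x_1}+Q(x,D_{x'})$. We give an elementary proof of the full microlocal theorem by examining the Gaussian FBI transform of $u$ at one point, where its weighted modulus is largest. Cauchy's inequalities replace the Toeplitz calculus on deformed phase spaces, and an explicit Lyapunov function replaces the normal form.
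\end{abstract}

\maketitle

\section{Introduction}

The Keldysh operator, $x_1D_{x_1}^2+D_{x_2}^2$, $D=-i\partial$, is elliptic for $x_1>0$ and hyperbolic for $x_1<0$. In Vasy's approach to scattering theory \cite{Va}, operators of this type arise at black hole horizons and at the conformal infinity of asymptotically hyperbolic manifolds. Resonant states then correspond to solutions which are smooth across $x_1=0$.

Zworski \cite[Conjecture 2]{Zw} asked whether such solutions are analytic when the coefficients are. With some values of the spectral parameter excluded, this was established by Lebeau--Zworski \cite{LZ} in a model case and by Zuily \cite{Zu} for Vasy's operator in general. Galkowski--Zworski \cite{GZ} then removed all conditions on lower order terms:

\begin{theo}\label{t:1}
Let $U\subset\RR^n$ be a neighbourhood of $0$ and let
\[
P=x_1D_{x_1}^2+a(x)D_{x_1}+Q(x,D_{x'}),\qquad x=(x_1,x'),
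\]
have coefficients in $C^\omega(U)$. Assume that $Q$ is of second order, elliptic in $D_{x'}$, and has a real principal symbol. Then $0$ has a neighbourhood $U'\subset U$ in which every $u\in C^\infty(U)$ with $Pu\in C^\omega(U)$ is analytic.
\end{theo}

They derived this from a microlocal theorem about operators of arbitrary order, and the purpose of this note is to give a short proof of that theorem. For the consequences in scattering theory and general relativity see \cite[\S 1.3]{GZ} and Petersen--Vasy \cite{PV}.

\subsection{The microlocal statement}

Let $U\subset\RR^n$ be open and consider
\begin{equation}\label{eq:P}
P=\sum_{|\alpha|\le m}a_\alpha(x)D^\alpha,\quad a_\alpha\in C^\omega(U),\qquad
p(x,\xi)=\sum_{|\alpha|=m}a_\alpha(x)\xi^\alpha .
\end{equation}
We write $H_p=p_\xi\cdot\partial_x-p_x\cdot\partial_\xi$ and $E=\xi\cdot\partial_\xi$. In a conic neighbourhood of $\rho_0=(x_0,\xi_0)\in T^*U\setminus0$ we assume that $p$ is real and that, for a smooth conic Lagrangian submanifold $\Lambda$ containing $\rho_0$,
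\begin{equation}\label{eq:rad}
p=0,\qquad dp\neq0,\qquad H_p\in\RR E\qquad\text{at every point of }\Lambda .
\end{equation}
Below, $\WF$ and $\WFa$ stand for the smooth and the analytic wave front sets.

\begin{theo}\label{t:2}
Assume \eqref{eq:P} and \eqref{eq:rad}. For each open conic neighbourhood $\Gamma\subset T^*U\setminus0$ of $\rho_0$ there is another one, $\Gamma'$, such that for all $u\in\mathscr D'(U)$,
\[
\Gamma\cap\big(\WF(u)\cup\WFa(Pu)\big)=\emptyset\ \Longrightarrow\ \Gamma'\cap\WFa(u)=\emptyset .
\]
In particular, if $\rho_0\notin\WF(u)$ and $\rho_0\notin\WFa(Pu)$, then $\rho_0\notin\WFa(u)$.
\end{theo}

The last assertion is \cite[Theorem 2]{GZ}. We record that $\Gamma'$ does not depend on $u$, since this gives the same property of $U'$ in Theorem \ref{t:1}.

The proof in \cite{GZ} has two substantial ingredients. One is the theory, developed in \cite{GZv} after work of Helffer and Sj\"ostrand, of FBI transforms on complex deformations of $T^*\RR^n$ and of the associated projectors and Toeplitz operators. The other is Haber's normal form \cite{Ha}. Related analytic radial estimates for hyperbolic flows were later proved by Guedes Bonthonneau--Guillarmou--J\'ez\'equel \cite[\S 4.3]{GGJ}, using the calculus of \cite{GJ}.

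We need neither an operator calculus nor a normal form. The only result from analytic microlocal analysis quoted in our proof of Theorem \ref{t:2} is the textbook description of $\WFa$ by the Gaussian FBI transform, which is also used in \cite{GZ}.

\medskip\noindent
{\bf Remarks.} 1. The plan of approximating a weight of linear growth by weights of logarithmic growth is taken from \cite{GZ}. The inequalities \eqref{eq:g} and \eqref{eq:phi} which we require of the weight have counterparts in \cite[\S 3.1]{GZ}.

\noindent
2. It is a basic principle of Sj\"ostrand's theory \cite{Sj} that an exponential weight on the FBI side moves symbols into the complex domain; see Martinez \cite[\S 3.5]{Ma} for $L^2$ statements. Proposition \ref{p:point} is a pointwise version of that principle. Testing an equation at a point of contact with a smooth function is familiar from the theory of viscosity solutions \cite{CL}.

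\begin{proof}[Proof of Theorem \ref{t:1}]
We may take $U$ open. On the Lagrangians $\{x_1=0,\ \xi'=0,\ \pm\xi_1>0\}$ we have $p=0$ and $H_p=-\xi_1E$. Hence Theorem \ref{t:2} applies at $(0,\pm e_1)$ with $\Gamma=T^*U\setminus0$. It gives open cones $\Gamma'_\pm\ni(0,\pm e_1)$, independent of $u$ and disjoint from $\WFa(u)$.

Since $Q$ is elliptic, $\pm e_1$ are the only zeros of $p(0,\cdot)$ on the unit sphere. By compactness of the sphere there is a neighbourhood $U'$ of $0$ over which all zeros of $p$ with $\xi\ne0$ lie in $\Gamma'_+\cup\Gamma'_-$. The elliptic inclusion $\WFa(u)\subset p^{-1}(0)\cup\WFa(Pu)$, see \cite[Theorem 8.6.1]{Ho}, now shows that $\WFa(u)$ has no points over $U'$. This means that $u\in C^\omega(U')$.
\end{proof}

\subsection{The argument in a model case}

Throughout the paper we use the functions
\[
g_\e(\lambda):=\e^{-1}\log(1+\e\lambda),\qquad \lambda\ge1,\quad 0<\e\le1 .
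\]
They converge to $\lambda$ as $\e\to0$, and they satisfy
\begin{equation}\label{eq:g}
0<g_\e\le\lambda,\qquad (g_\e/\lambda)^2\le g_\e',\qquad
g_\e\le\lambda g_\e'\,\big(1+\log(1+\lambda)\big).
\end{equation}
To check this put $s=\e\lambda$, so that $g_\e/\lambda=s^{-1}\log(1+s)\le 1$ and $g_\e'=(1+s)^{-1}$. The middle inequality is the Cauchy--Schwarz inequality for $\int_0^s(1+\tau)^{-1}d\tau$. The last one follows from $g_\e/(\lambda g_\e')=s^{-1}\log(1+s)+\log(1+s)$.

We illustrate the method on the example of \cite[\S 1.2]{GZ}. Let $P=xD_x^2+aD_x+\tau^2$ on $\RR$, with $a$ and $\tau$ constant, and suppose that $v\in\mathscr S(\RR)$ satisfies $|\widehat{Pv}(\lambda)|\le Ce^{-\lambda}$ for $\lambda\geq 1$. Here
\[
\widehat{Pv}=i\lambda^2\hat v'+\big((a+2i)\lambda+\tau^2\big)\hat v .
\]
Since $\hat v$ decays rapidly, $e^{g_\e}|\hat v|$ has a maximum on $[1,\infty)$. Suppose that it exceeds $1$ and is attained at some $\lambda>1$. At that point $|\widehat{Pv}|\le C|\hat v|$, and the equation gives
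\[
g_\e'=-\Re(\hat v'/\hat v)\le C_1/\lambda,
\]
with $C_1$ independent of $\e$. By \eqref{eq:g} the maximum is then at most $e^{C_1}\sup_{\lambda\ge 1}(1+\lambda)^{C_1}|\hat v(\lambda)|$. So in all cases it is bounded independently of $\e$, and letting $\e\to0$ we find $\hat v(\lambda)=O(e^{-\lambda})$ for $\lambda\ge1$.

In general we maximize $e^{\theta g_\e(\lambda)\phi(\rho)}|Tu(\rho,\lambda)|$, where $T$ is the FBI transform with large parameter $\lambda$, $\phi$ is a cutoff function in phase space and $\theta$ is a small constant. The maximum is taken in $\rho$ and $\lambda$ jointly.

\section{Preliminaries on the FBI transform}

For $u\in\mathscr E'(\RR^n)$, $\rho=(x,\xi)\in\RR^{2n}$ and $\lambda\ge1$ we put
\[
Tu(\rho,\lambda):=\int e^{\lambda\Psi(\rho,y)}u(y)\,dy,\qquad
\Psi(\rho,y):=i(x-y)\cdot\xi-\tfrac12(x-y)\cdot(x-y).
\]
The integral is a distributional pairing. The dot product is always bilinear, so $\Psi$ is holomorphic in $y\in\CC^n$.

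\subsection{Wave front sets}

We recall two standard facts.

\begin{prop}\label{p:wf}
Let $u\in\mathscr E'(\RR^n)$ and $\rho_*=(x_*,\xi_*)\in T^*\RR^n\setminus0$.

{\rm (a)} $\rho_*\notin\WFa(u)$ if and only if there are $C,c>0$ such that $|Tu(\rho,\lambda)|\le Ce^{-c\lambda}$ for all $\lambda\ge1$ and all $\rho$ in a neighbourhood of $\rho_*$.

{\rm (b)} If $\rho_*\notin\WF(u)$, then $\rho_*$ has a neighbourhood in which $|Tu(\rho,\lambda)|\le C_N\lambda^{-N}$ for all $\lambda\ge1$ and all $N$.
\end{prop}

\begin{proof}
Part (a) is \cite[Theorem 9.6.3]{Ho}; see also \cite[\S 6]{Sj}. For (b), choose $\chi\in C_c^\infty$, equal to $1$ near $x_*$, such that $\widehat{\chi u}$ decays rapidly in a conic neighbourhood of $\xi_*$. For $\rho$ near $\rho_*$ the Gaussian factor makes $T((1-\chi)u)$ exponentially small, while
\[
T(\chi u)(\rho,\lambda)=(2\pi\lambda)^{-n/2}\int e^{ix\cdot\eta-|\eta-\lambda\xi|^2/(2\lambda)}\,\widehat{\chi u}(\eta)\,d\eta .
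\]
If $\delta>0$ is small, then $\widehat{\chi u}(\eta)=O(\lambda^{-\infty})$ for $|\eta-\lambda\xi|\le\delta\lambda$. The remaining part of the integral is exponentially small, because $\widehat{\chi u}$ is polynomially bounded.
\end{proof}

\subsection{The transform at a weighted maximum}

We now show that, at a weighted maximum of $|Tu|$, multiplying $u$ by an analytic function amounts to evaluating that function at a complex point. Let
\[
\Omega:=\{y\in\CC^n:\ |y_j|<7,\ 1\le j\le n\}.
\]

\begin{prop}\label{p:point}
Let $u\in\mathscr E'(\RR^n)$ be supported in $\{|y|\le1\}$, let $B\subset\RR^{2n}$ be compact, and let $r>0$. There are $C,c>0$ with the following property. Suppose that $\rho=(x,\xi)\in B$, $\lambda\ge1$ and $\ell=(\ell_x,\ell_\xi)\in\RR^{2n}$ satisfy
\begin{equation}\label{eq:touch}
|Tu(\rho+w,\lambda)|\le e^{\lambda(-\ell\cdot w+|w|^2/2)}\,|Tu(\rho,\lambda)|,\qquad w\in\RR^{2n},\ |w|\le r,
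\end{equation}
and that $z:=x-\ell_x-i\ell_\xi$ has $|z|\le1$. Then for all bounded holomorphic functions $b$ on $\Omega$,
\begin{equation}\label{eq:point}
\big|T(bu)(\rho,\lambda)-b(z)Tu(\rho,\lambda)\big|\le C\sup_\Omega|b|\,\big(\lambda^{-1}|Tu(\rho,\lambda)|+e^{-c\lambda}\big).
\end{equation}
\end{prop}

\begin{proof}
We argue as one does to bound the moments of a sub-Gaussian random variable. Define an entire function $M$ on $\CC^n$, and the corresponding moments, by
\[
M(\zeta):=T\big(e^{\lambda\zeta\cdot(y-z)}u\big)(\rho,\lambda),\qquad
\mu_\alpha:=T\big((y-z)^\alpha u\big)(\rho,\lambda)=\lambda^{-|\alpha|}\partial^\alpha M(0).
\]
Write $\zeta=w_x-iw_\xi$ with $w=(w_x,w_\xi)$ real. Then $\Re\big(\zeta\cdot(x-z)\big)=\ell\cdot w$ and
\[
\Psi(\rho,y)+\zeta\cdot(y-z)=\Psi(\rho+w,y)+\zeta\cdot(x-z)+\tfrac12|w_x|^2-iw_x\cdot(\xi+w_\xi).
\]
Hence \eqref{eq:touch} gives
\[
|M(\zeta)|=e^{\lambda(\ell\cdot w+|w_x|^2/2)}|Tu(\rho+w,\lambda)|\le e^{\lambda|\zeta|^2}|M(0)|,\qquad|\zeta|\le r .
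\]
This bound forces $dM(0)=0$, that is, $\mu_\alpha=0$ for $|\alpha|=1$.

Put $\delta:=\min(r^2/n,e^{-2n})$. If $2\le k=|\alpha|\le\delta\lambda$, the polydisc $|\zeta_j|\le(k/\lambda)^{1/2}$ lies in the ball $|\zeta|\le r$. Cauchy's inequality on this polydisc and $\alpha!\le k^k$ yield
\begin{equation}\label{eq:mom}
|\mu_\alpha|\le k^k(k\lambda)^{-k/2}e^{nk}|\mu_0|=\Big(\frac{e^{2n}k}{\lambda}\Big)^{k/2}|\mu_0|\le\frac{e^{2n}k}{\lambda}\,|\mu_0| .
\end{equation}

We may assume that $\sup_\Omega|b|=1$. The Taylor coefficients of $b$ at $z$ then satisfy $|b_\alpha|\le6^{-|\alpha|}$. With $R(y):=\sum_{|\alpha|>\delta\lambda}b_\alpha(y-z)^\alpha$ we have, at $(\rho,\lambda)$,
\[
T(bu)-b(z)Tu=\sum_{2\le|\alpha|\le\delta\lambda}b_\alpha\mu_\alpha+T(Ru).
\]
By \eqref{eq:mom} the sum is bounded by $e^{2n}\lambda^{-1}|\mu_0|\sum_\alpha|\alpha|6^{-|\alpha|}=C\lambda^{-1}|Tu|$. On the complex polydisc $|y_j|\le2$ we have $|y_j-z_j|\le3$, and so
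\[
|R(y)|\le\sum_{|\alpha|>\delta\lambda}2^{-|\alpha|}\le C\,2^{-\delta\lambda/2}.
\]
By Cauchy's inequalities each derivative of $R$ obeys a bound of the same form near $\supp u$. The distribution $u$ has some finite order $N$, and $\Re\Psi\le0$ for real $y$. Therefore $|T(Ru)|\le C\lambda^N2^{-\delta\lambda/2}\le C'e^{-c\lambda}$, which completes the proof of \eqref{eq:point}.
\end{proof}

\section{Proof of Theorem \ref{t:2}}

At the maximum, the equation will control $H_p\phi$, and the vanishing of the $\lambda$-derivative will control $E\phi$. We therefore look for a cutoff $\phi$ which is monotone along a suitable combination of these two vector fields.

\subsection{The weight}

Put $\kappa:=-\xi\cdot p_x/|\xi|^2$. By \eqref{eq:rad} we have $H_p=\kappa E$ and $\kappa\ne0$ on $\Lambda$. Thus
\begin{equation}\label{eq:W}
W:=H_{p/\kappa}-E=\kappa^{-1}H_p+pH_{1/\kappa}-E
\end{equation}
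is a smooth real vector field near $\rho_0$, and it vanishes on $\Lambda$. The next lemma expresses the familiar source/sink structure of a radial Lagrangian (compare \cite{HV}).

\begin{lemm}\label{l:phi}
For every sufficiently small $r>0$ there is $\phi\in C_c^\infty(\RR^{2n};[0,1])$, supported in $\{|\rho-\rho_0|\le r\}$, such that
\begin{equation}\label{eq:phi}
\phi(\rho_0)=1,\qquad W\phi\ge0,\qquad|\nabla\phi|^2\le C\phi .
\end{equation}
\end{lemm}

\begin{proof}
We also regard $W$ as a map into $\RR^{2n}$, with Jacobian matrix $W'$. Let $\rho_*\in\Lambda$ and $A:=W'(\rho_*)$, so that $A=0$ on $T_{\rho_*}\Lambda$. The symplectic form $\sigma$ is preserved by Hamilton vector fields and $\mathcal L_E\sigma=\sigma$. Hence $\mathcal L_W\sigma=-\sigma$, that is,
\[
\sigma(AX,Y)+\sigma(X,AY)=-\sigma(X,Y),\qquad X,Y\in\RR^{2n}.
\]
For $Y\in T_{\rho_*}\Lambda$ this reads $\sigma((I+A)X,Y)=0$. As $\Lambda$ is Lagrangian, we conclude that
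\begin{equation}\label{eq:A}
(I+A)\RR^{2n}\subset T_{\rho_*}\Lambda,\qquad (I+A)A=A(I+A)=0 .
\end{equation}

Given $\rho$ near $\rho_0$, take for $\rho_*$ the nearest point of $\Lambda$. Then $\nu:=\rho-\rho_*$ is orthogonal to $T_{\rho_*}\Lambda$, and \eqref{eq:A} gives $A\nu\cdot\nu=-|\nu|^2$. Since $W(\rho)=A\nu+O(|\nu|^2)$, it follows that $|\nu|\le2|W(\rho)|$. Using \eqref{eq:A} again, we obtain at $\rho$
\[
Z:=(I+W')W=(I+A)A\nu+O(|\nu|^2)=O(|W|^2).
\]
Now define
\[
L(\rho):=|\rho-\rho_0+W(\rho)|^2+|W(\rho)|^2\ \ge\ \tfrac12|\rho-\rho_0|^2 .
\]
The derivatives of $\rho-\rho_0+W$ and of $W$ along $W$ are $Z$ and $Z-W$, respectively. Consequently
\[
\tfrac12WL=-|W|^2+(\rho-\rho_0+2W)\cdot Z=-\big(1+O(|\rho-\rho_0|)\big)|W|^2\le0
\]
in the ball $|\rho-\rho_0|\le2r$, provided that $r$ is small. Choose a nonincreasing $\chi\in C^\infty(\RR;[0,1])$ with $\chi(0)=1$ and $\chi=0$ on $[r^2/2,\infty)$. Then $\phi:=\chi(L)^2$, extended by zero outside that ball, has all the required properties.
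\end{proof}

\subsection{Microlocal analyticity}

We can now carry out the argument of \S 1.2 in general.

\begin{proof}[Proof of Theorem \ref{t:2}]
After a translation and a dilation we may assume that $x_0=0$, that $\overline\Omega\cap\RR^n\subset U$, and that the coefficients of $P$ are holomorphic near $\overline\Omega$. Fix $0<r<\frac18$ so small that Lemma \ref{l:phi} applies, that
\[
B:=\{|\rho-\rho_0|\le2r\}\subset\Gamma,
\]
and that $p$ is real and $\kappa\neq0$ near $B$. Let $\phi$ be given by the lemma, and let $\Gamma'$ be the open cone generated by $\{\phi>0\}$. These choices do not involve $u$.

Let $u$ satisfy the hypothesis of the theorem. Multiplying $u$ by a cutoff equal to $1$ for $|y|\le\frac12$, we may assume that $\supp u\subset\{|y|\le1\}$. This changes neither $u$ nor $Pu$ near the projection of $B$. By Proposition \ref{p:wf} and the compactness of $B$,
\begin{equation}\label{eq:hyp}
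|Tu|\le C_N\lambda^{-N}\ \text{ for all }N,\qquad|T(Pu)|\le Ce^{-c\lambda}\qquad\text{on }B\times[1,\infty).
\end{equation}
We take the same $c>0$ here and in Proposition \ref{p:point}. Let $0<\theta\le1$ satisfy
\begin{equation}\label{eq:theta}
\theta\le c/2,\qquad\theta\sup|\nabla\phi|\le\tfrac12,\qquad\theta\sup\|\phi''\|\le1 .
\end{equation}
One more smallness condition on $\theta$ is imposed in Step 3. All constants below are independent of $\theta$, $\e$, $\rho$ and $\lambda$.

We claim that
\[
F_\e(\rho,\lambda):=e^{\theta g_\e(\lambda)\phi(\rho)}\,|Tu(\rho,\lambda)|
\]
is bounded on $B\times[1,\infty)$, uniformly in $0<\e\le1$. This suffices: letting $\e\to0$ gives $|Tu(\rho,\lambda)|\le Ce^{-\theta\lambda\phi(\rho)}$. By Proposition \ref{p:wf}(a), the conic set $\WFa(u)$ is then disjoint from $\{\phi>0\}$, and hence from $\Gamma'$.

For fixed $\e$ the weight grows polynomially in $\lambda$. By \eqref{eq:hyp}, $F_\e$ tends to $0$ uniformly on $B$ as $\lambda\to\infty$, so it attains its maximum at some point $(\rho,\lambda)$, $\rho=(x,\xi)$. From now on everything is evaluated at that point. If $\lambda=1$ or $\phi=0$, then $F_\e\le e\sup_{B\times[1,\infty)}|Tu|$. We may therefore assume that
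\[
\lambda>1,\qquad\phi>0,\qquad F_\e>1 .
\]

\smallskip\noindent
{\em Step 1: maximality in $\rho$.} Put
\[
t:=\theta g_\e/\lambda\le\theta,\qquad z:=x-t\phi_x-it\phi_\xi,\qquad\mathcal R:=t^2|\nabla\phi|^2+\lambda^{-1}.
\]
By \eqref{eq:theta} we have $|z|\le1$. Since $\rho\in\supp\phi$, the point $\rho+w$ lies in $B$ for $|w|\le r$. For such $w$, maximality, Taylor's formula and \eqref{eq:theta} give
\[
|Tu(\rho+w,\lambda)|\le e^{-\lambda t(\phi(\rho+w)-\phi(\rho))}|Tu(\rho,\lambda)|
\le e^{\lambda(-t\nabla\phi\cdot w+|w|^2/2)}|Tu(\rho,\lambda)| .
\]
This is \eqref{eq:touch} with $\ell=t\nabla\phi$. Moreover, $F_\e>1$ implies $|Tu|\ge e^{-\theta\lambda}\ge e^{-c\lambda/2}$, so that $e^{-c\lambda}\le C\lambda^{-1}|Tu|$. Thus \eqref{eq:point} and \eqref{eq:hyp} show that, for every bounded holomorphic $b$ on $\Omega$,
\begin{equation}\label{eq:eval}
\frac{T(bu)}{Tu}=b(z)+O\big(\lambda^{-1}\sup_\Omega|b|\big),\qquad\frac{T(Pu)}{Tu}=O(\lambda^{-1}).
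\end{equation}

\smallskip\noindent
{\em Step 2: the equation.} We have $-D_y\Psi=\xi+i(x-y)$. Integration by parts therefore gives $T(Pu)=\lambda^mT(bu)$ at $(\rho,\lambda)$, where
\[
b(y):=\lambda^{-m}e^{-\lambda\Psi}\sum_{|\alpha|\le m}(-D_y)^\alpha\big(a_\alpha e^{\lambda\Psi}\big)=p\big(y,\xi+i(x-y)\big)+O(\lambda^{-1}),
\]
uniformly for $y\in\Omega$. This function is holomorphic and uniformly bounded on $\Omega$, so \eqref{eq:eval} yields
\[
p\big(x-t\phi_x-it\phi_\xi,\ \xi-t\phi_\xi+it\phi_x\big)=O(\lambda^{-1}).
\]
Expanding the left hand side at $\rho$, we get
\[
p-t\,\nabla p\cdot\nabla\phi+it\,H_p\phi=O(\mathcal R).
\]
Since $p$ is real, the imaginary part gives $tH_p\phi=O(\mathcal R)$, and the real part gives $p=O(t|\nabla\phi|+\mathcal R)$. As $H_{1/\kappa}\phi=O(|\nabla\phi|)$ and $t|\nabla\phi|\le\frac12$, it follows that
\begin{equation}\label{eq:Hp}
tH_{p/\kappa}\phi=\kappa^{-1}\,tH_p\phi+p\,tH_{1/\kappa}\phi=O(\mathcal R).
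\end{equation}

\smallskip\noindent
{\em Step 3: maximality in $\lambda$.} We have $\partial_\lambda Tu=T(\Psi(\rho,\cdot)u)$. Also, $x-z=t(\phi_x+i\phi_\xi)$ shows that $\Re\Psi(\rho,z)=-t\,\xi\cdot\phi_\xi+O(t^2|\nabla\phi|^2)$. Using \eqref{eq:eval} with $b=\Psi(\rho,\cdot)$, we obtain
\begin{equation}\label{eq:E}
0=\partial_\lambda\log F_\e=\theta g_\e'\phi+\Re\frac{\partial_\lambda Tu}{Tu}=\theta g_\e'\phi-tE\phi+O(\mathcal R).
\end{equation}
In view of \eqref{eq:W}, the sum of \eqref{eq:Hp} and \eqref{eq:E} is
\[
\theta g_\e'\phi+tW\phi=O(\mathcal R).
\]
By \eqref{eq:phi} and \eqref{eq:g} we have $W\phi\ge0$ and $t^2|\nabla\phi|^2\le C\theta^2g_\e'\phi$. Hence
\[
\theta g_\e'\phi\le C_1\big(\theta^2g_\e'\phi+\lambda^{-1}\big).
\]
The constant $C_1$ does not depend on $\theta$ or $\e$, and our last condition on $\theta$ is $C_1\theta\le\frac12$. Then $\theta\lambda g_\e'\phi\le2C_1$, and the third inequality in \eqref{eq:g} gives
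\[
\theta g_\e\phi\le2C_1\big(1+\log(1+\lambda)\big).
\]
We conclude that
\[
\max F_\e\le e^{2C_1}\sup_{B\times[1,\infty)}(1+\lambda)^{2C_1}|Tu| .
\]
The right hand side is finite by \eqref{eq:hyp} and does not depend on $\e$. This proves the claim and the theorem.
\end{proof}

\end{document}
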